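# A short proof of the Dolai–Mallick bound on the multiplicity of singular spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolai and Mallick bounded the multiplicity of the singular spectrum of $A+\sum_n\omega_nC_n$ by the eigenvalue multiplicities of the single-site Green matrices. We give a short proof of their full theorem under a weaker covering hypothesis. The main step is one resolvent identity followed by a norm estimate. Poltoratski's theorem, matrix-valued spectral measures and the comparison of cyclic subspaces at different sites are not needed.

## 1. The theorem and what is new

Let $A$ be a self-adjoint operator on a separable Hilbert space $\mathcal H$. Let $C_1,C_2,\dots$ be finitely or countably many nonzero, non-negative operators of finite rank. Let $\omega_1,\omega_2,\dots$ be independent real random variables with absolutely continuous laws. As in [DM], assume that $A+\sum_n\omega_nC_n$ is essentially self-adjoint, and call its closure $H_\omega$. We regard $\omega$ as a point of the product space.

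Write $C_n=B_nB_n^*$, where the injective map $B_n:\mathbb C^{r_n}\to\mathcal H$ is $\sqrt{C_n}$ restricted to $\operatorname{ran}C_n\cong\mathbb C^{r_n}$. Put
$$G_n^\omega(z)=B_n^*(H_\omega-z)^{-1}B_n .$$
For a square matrix $M$, let $m(M)$ be the largest algebraic multiplicity of an eigenvalue of $M$. Thus $m(G_n^\omega(z))$ is the quantity $\mathit{Mult}^\omega_n(z)$ of [DM].

**Theorem.** *Suppose that the ranges of the $C_n$ span a dense subspace of $\mathcal H$.*

1. *For each $n$, the number $\operatorname{ess\,sup}_{z\in\mathbb C\setminus\mathbb R}m(G_n^\omega(z))$ is almost surely equal to a constant $\mathcal M_n$.*
2. *If $K=\sup_n\mathcal M_n<\infty$, then almost surely the singular spectrum of $H_\omega$ has multiplicity at most $K$.*

### Previous results

Simon [S] proved that the eigenvalues of the Anderson model are almost surely simple. Jakšić and Last [JL] proved simplicity of the whole singular spectrum for rank-one $C_n$, using Poltoratski's theorem on ratios of Cauchy transforms [P]. In higher rank, Naboko, Nichols and Stolz [NNS] gave criteria for simplicity of eigenvalues, and Mallick [M] bounded the singular multiplicity for a class of lattice models.

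The theorem above is due to Dolai and Mallick [DM, Theorem 1.1], under the stronger hypothesis that the projections onto the ranges of the $C_n$ sum to the identity. Theirs is the only proof I know. Related later work treats lower bounds on multiplicity [MK] and higher-rank Aronszajn–Donoghue theory [LT, LST].

### What is new

The contribution is the proof, chiefly that of Lemma 1. In [DM] the multiplicity is first bounded on the cyclic subspace of each site, and these subspaces are then compared. Lemma 1 bounds the multiplicity on the whole Hilbert space at once, by exhibiting generating vectors.

| Step | In [DM] | Here |
|---|---|---|
| Bound at one site | Matrix spectral representation and Poltoratski's theorem (Lemma 4.1) | The estimate (4) |
| Comparison of sites | Poltoratski's theorem and measurable diagonalisation (Lemmas 3.1, A.1, A.2) | Not needed |
| Passage to all sites | Induction and a density argument (Lemma 4.2) | A countable union of energy sets |
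| Generic multiplicity | Euclid's algorithm with holomorphic coefficients | One determinant |

I keep two ideas from earlier work. The first is to discard a null set of energies by spectral averaging [SW, CH]; the version needed is proved in Lemma 3. The second is to carry an algebraic condition from the half-plane to the real axis by boundary uniqueness, as in [S, NNS]. As in [DM], part 1 ends with a zero–one argument.

## 2. Textbook facts

Let $H$ be self-adjoint on $\mathcal H$. We write $z=E+i\varepsilon$ for points of the upper half-plane $\mathbb C_+$.

**(A) De la Vallée Poussin's theorem.** The singular part of the spectral measure $\mu_\psi$ of a vector $\psi$ is carried by the set of $E$ at which
$$\varepsilon\|(H-z)^{-1}\psi\|^2=\operatorname{Im}\langle\psi,(H-z)^{-1}\psi\rangle\to\infty\qquad(\varepsilon\downarrow0).$$
This follows from [Ru, Theorem 7.15], since the left side is at least $\mu_\psi((E-\varepsilon,E+\varepsilon))/2\varepsilon$.

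**(B) The theorems of Fatou and of F. and M. Riesz.** A quotient $f$ of bounded analytic functions on $\mathbb C_+$ has a finite limit $f(E+i0)$ for almost every $E$. Unless $f\equiv0$, this limit is nonzero almost everywhere [Du, Theorems 2.1 and 2.2].

This applies to every polynomial in matrix elements of $(H-z)^{-1}$. Indeed, such quotients form an algebra, and $g=\langle\psi,(H-z)^{-1}\psi\rangle$ is the quotient of the bounded functions $g/(g+i)$ and $1/(g+i)$. Polarisation gives the other matrix elements.

**(C) Multiplicity is local.** A set of vectors *generates* the smallest closed $H$-reducing subspace containing it. Say that $H$ has *singular multiplicity at most $K$ on a Borel set $S$* if the singular part of $1_S(H)\mathcal H$ is generated by at most $K$ vectors.

This property passes to Borel subsets, by projecting the generators. It also passes to countable unions. Make the sets $S_i$ disjoint, choose generators $\psi_{i1},\dots,\psi_{iK}$ for $S_i$ of norm at most $2^{-i}$, and put $\psi_j=\sum_i\psi_{ij}$. Then $\psi_{ij}=1_{S_i}(H)\psi_j$, so the $\psi_j$ are generators for the union.

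## 3. Three lemmas

Let $H$ be self-adjoint and let $B:\mathbb C^r\to\mathcal H$ be injective. For $t\in\mathbb R$ and $z\in\mathbb C_+$ put
$$H_t=H+tBB^*,\qquad R(z)=(H-z)^{-1},\qquad F_t(z)=B^*(H_t-z)^{-1}B,\qquad F=F_0 .$$
Since $(H_t-z)R(z)=I+tBB^*R(z)$, for all $\phi\in\mathcal H$ and $u\in\mathbb C^r$ we have
$$R(z)(\phi+Bu)=(H_t-z)^{-1}(\phi+Bv),\quad\text{where}\quad v=(I+tF(z))u+tB^*R(z)\phi. \tag{1}$$

The eigenvalues $f_1,\dots,f_r$ of $F(z)$ lie in $\mathbb C_+$, because $\operatorname{Im}\langle u,F(z)u\rangle=\varepsilon\|R(z)Bu\|^2>0$ for $u\ne0$. So $I+tF(z)$ is invertible. Taking $\phi=0$ in (1) and applying $B^*$ gives
$$F_t=F(I+tF)^{-1},\quad\text{with eigenvalues }\frac1{t+1/f_j}. \tag{2}$$
In particular $m(F_t(z))=m(F(z))$. Choosing $u$ in (1) so that $v=0$ gives
$$(H_t-z)^{-1}=R-tRB(I+tF)^{-1}B^*R, \tag{3}$$
which is a rational function of $t$.

Fix an integer $K\ge1$ and an orthonormal basis of $\mathcal H$. Call $E\in\mathbb R$ **good** for $(H,B)$ if

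- $F(z)$, $B^*R(z)\phi$ and $\langle\phi,R(z)\phi\rangle$ have finite limits as $\varepsilon\downarrow0$, for every basis vector $\phi$; and
- $m(F(E+i0))\le K$.

The good energies form a Borel set, which does not depend on $t$.

**Lemma 1.** *For every $t\in\mathbb R$, the operator $H_t$ has singular multiplicity at most $K$ on the set of good energies.*

*Proof.* At a good energy, the kernel of $I+tF(E+i0)$ has dimension at most $K$. So there is a set $J\subset\{1,\dots,r\}$ with $|J|\le K$ such that the rows of this matrix with index outside $J$ are linearly independent. By (C) it suffices to fix $J$ and prove the bound on the Borel set $S_J$ of good energies for which this $J$ works.

Let $\mathcal L$ be the subspace generated under $H_t$ by the vectors $Be_j$, $j\in J$, where $e_1,\dots,e_r$ is the standard basis of $\mathbb C^r$. Let $Q$ be the orthogonal projection onto $\mathcal L^\perp$. It commutes with the resolvent of $H_t$.

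Fix $E\in S_J$ and a basis vector $\phi$ of $\mathcal H$. In (1), the conditions $v_j=0$ for $j\notin J$ form a linear system for $u$. As $\varepsilon\downarrow0$, its right side converges, and its matrix converges to a matrix with independent rows. By Cramer's rule it has a solution $u=u(\varepsilon)$ that stays bounded as $\varepsilon\downarrow0$. (If there are no conditions, take $u=0$.)

For this $u$ we have $QBv=0$. Applying $Q$ to (1) therefore gives $(H_t-z)^{-1}Q\phi=QR(z)(\phi+Bu)$. Hence
$$
\begin{aligned}
\varepsilon\|(H_t-z)^{-1}Q\phi\|^2&\le 2\varepsilon\|R(z)\phi\|^2+2\varepsilon\|R(z)Bu\|^2\\
&=2\operatorname{Im}\langle\phi,R(z)\phi\rangle+2\operatorname{Im}\langle u,F(z)u\rangle=O(1).
\end{aligned}\tag{4}
$$

Let $P$ be the orthogonal projection onto the singular part of $1_{S_J}(H_t)\mathcal H$. Since (4) holds at every $E\in S_J$, fact (A) gives $PQ\phi=0$. This is true for all basis vectors, so $PQ=0$. Thus $P\mathcal H=P\mathcal L$, and this space is generated by the vectors $PBe_j$, $j\in J$. ∎

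The next lemma plays the role that the discriminant plays when $k=1$.

**Lemma 2.** *Let $M_0$ be an $r\times r$ matrix with $m(M_0)\le k$. There is a polynomial $D$ in the matrix entries such that $D(M_0)\neq0$, and such that $D(M)\ne0$ implies $m(M)\le k$.*

*Proof.* Let $p_M$ be the characteristic polynomial of $M$, and put $q_M=\sum_{j=1}^kc_jp_M^{(j)}$. At each eigenvalue of $M_0$, at least one of $p_{M_0}',\dots,p_{M_0}^{(k)}$ is nonzero. So for $c\in\mathbb C^k$ outside finitely many hyperplanes, $q_{M_0}$ vanishes at no eigenvalue of $M_0$. Fix such a $c$ and set $D(M)=\det q_M(M)$.

This polynomial is the product of the values of $q_M$ at the eigenvalues of $M$. It is nonzero at $M_0$, and it vanishes if $M$ has an eigenvalue of multiplicity greater than $k$. ∎

**Lemma 3 (spectral averaging).** *If $N\subset\mathbb R$ is a Borel set of Lebesgue measure zero, then $1_N(H_t)B=0$ for almost every $t$.*

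*Proof.* Put $\mu_t(X)=\operatorname{tr}B^*1_X(H_t)B$. For $\Delta=[E-\varepsilon,E+\varepsilon]$ we have $1_\Delta(x)\le|\Delta|\operatorname{Im}(x-z)^{-1}$. By (2),
$$\int_{\mathbb R}\mu_t(\Delta)\,dt\le|\Delta|\int_{\mathbb R}\operatorname{Im}\operatorname{tr}F_t(z)\,dt=|\Delta|\sum_{j=1}^r\int_{\mathbb R}\operatorname{Im}\frac{1}{t+1/f_j}\,dt=\pi r|\Delta| .$$
Covering $N$ by intervals of small total length gives $\int\mu_t(N)\,dt=0$. ∎

## 4. Proof of the theorem

The routine measurability checks are in the appendix.

**Part 1.** Fix $n$ and put $\kappa(\omega)=\min_{z\in\mathbb C_+}m(G_n^\omega(z))$. Given $\omega$, choose a point $z_0$ where the minimum is attained. Take $D$ from Lemma 2 for $M_0=G_n^\omega(z_0)$ and $k=\kappa(\omega)$.

First vary $z$. The analytic function $D(G_n^\omega(z))$ is nonzero at $z_0$, so $m(G_n^\omega(z))=\kappa(\omega)$ outside a discrete subset of $\mathbb C_+$. Since $G_n^\omega(\bar z)=G_n^\omega(z)^*$, the essential supremum in the theorem equals $\kappa(\omega)$.

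Next vary one coordinate. Let $\omega(t)$ be $\omega$ with $\omega_p$ replaced by $\omega_p+t$. By (3), the function $t\mapsto D(G_n^{\omega(t)}(z_0))$ is rational, and it is nonzero at $t=0$. So $\kappa(\omega(t))\le\kappa(\omega)$ for all but finitely many $t$.

Consequently, for each integer $\ell$, the event $\mathcal E=\{\kappa\le\ell\}$ meets every line parallel to a coordinate axis in an empty or cofinite set. The laws have no atoms, so integrating out one coordinate leaves $1_{\mathcal E}$ unchanged almost surely. By iteration, the same holds for finitely many coordinates. Thus $\mathcal E$ is independent of $(\omega_1,\dots,\omega_L)$ for every $L$, and hence of itself. Its probability is $0$ or $1$, so $\kappa$ is almost surely constant.

**Part 2.** Fix $n$ and apply Section 3 with
$$H=H_\omega-\omega_nC_n,\qquad B=B_n,\qquad t=\omega_n .$$
Then $H_t=H_\omega$ and $F_t=G_n^\omega$. Let $N_n(\omega)$ be the set of energies that are not good for $(H,B)$. Neither $H$ nor $N_n(\omega)$ depends on $\omega_n$.

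By part 1 and (2), almost surely $m(F(z_0))\le K$ for some $z_0\in\mathbb C_+$. Take $D$ from Lemma 2 for $M_0=F(z_0)$ and $k=K$. By (B), for almost every $E$ all the limits in the definition of a good energy exist and $D(F(E+i0))\ne0$. So $N_n(\omega)$ almost surely has Lebesgue measure zero.

The variable $\omega_n$ is independent of the others and has an absolutely continuous law. Lemma 3 and Fubini's theorem therefore give
$$1_{N_n(\omega)}(H_\omega)B_n=0\qquad\text{almost surely.}$$

Fix $\omega$ for which this holds for all $n$, and let $N=\bigcap_nN_n(\omega)$. The projection $1_N(H_\omega)$ annihilates the range of every $C_n$, so it is zero. By Lemma 1, $H_\omega$ has singular multiplicity at most $K$ on each set $\mathbb R\setminus N_n(\omega)$. These sets together with $N$ cover $\mathbb R$, and (C) completes the proof. ∎

## 5. Two remarks

**Rank one.** If all $C_n$ have rank one, then Lemma 2, part 1 and the uniqueness statement in (B) are unnecessary. In Lemma 1 one takes $J=\{1\}$ and $u=0$. What remains is a proof of the Jakšić–Last simplicity theorem without Poltoratski's theorem.

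**Geometric multiplicity suffices.** The theorem also holds with $m(M)$ replaced by $m_g(M)$, the largest dimension of an eigenspace of $M$. Note that $m_g\le m$. Since $m_g$ is preserved by taking adjoints and by the map in (2), only Lemma 2 needs a new proof.

Suppose $m_g(M_0)\le k$. By the Jordan form there are $w_1,\dots,w_k$ such that the vectors $M_0^iw_j$ span $\mathbb C^r$. Select a basis among them, and let $D(M)$ be the determinant of the corresponding vectors $M^iw_j$. For any $x\in\mathbb C$, the space $\operatorname{ran}(M-x)+\operatorname{span}\{w_1,\dots,w_k\}$ is $M$-invariant and contains every $w_j$. If $D(M)\neq0$, it is therefore all of $\mathbb C^r$, so $\dim\ker(M-x)\le k$. This is the Kalman–Hautus argument from control theory.

## Appendix: measurability

The partial sums $A+\sum_{n\le L}\omega_nC_n$ converge to $H_\omega$ on a core, and hence in the strong resolvent sense [RS, Theorem VIII.25(a)]. Their resolvents are continuous in $\omega$. The set of sequences for which they have a self-adjoint strong resolvent limit is Borel: the condition is that the resolvents at $\pm i$ converge strongly to operators with dense range [RS, Theorem VIII.22]. This set has probability one and is invariant under changing a coordinate. We work on this set. There, changing $\omega_p$ by $t$ adds $tC_p$ to $H_\omega$, and the resolvents and spectral projections of $H_\omega$ are weakly measurable.

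The set $\{M:m(M)\le k\}$ is open by Lemma 2. The minimum defining $\kappa$ can thus be taken over a countable dense set of $z$, so $\kappa$ is measurable.

The limits defining good energies can be tested by Cauchy's criterion with rational $\varepsilon$. So $\{(\omega,E):E\in N_n(\omega)\}$ is jointly measurable. For any jointly measurable set with sections $X_\omega$, the function $\omega\mapsto\langle\psi,1_{X_\omega}(H_\omega)\psi\rangle$ is measurable. This holds for rectangles and extends by the monotone class theorem. It justifies the use of Fubini's theorem in part 2.
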